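\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assume}[theorem]{Standing Assumptions}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathbf A}\newcommand{\B}{\mathbf B}
\newcommand{\M}{\mathbf M}\newcommand{\N}{\mathbf N}\newcommand{\Y}{\mathbf Y}
\newcommand{\MT}{\underset{\sim}{\mathbf M}}
\newcommand{\NT}{\underset{\sim}{\mathbf N}}
\newcommand{\CA}{\mathcal A}\newcommand{\CB}{\mathcal B}
\newcommand{\CY}{\mathcal Y}\newcommand{\CF}{\mathcal F}
\newcommand{\DA}{\mathrm D(\mathbf A)}\newcommand{\KY}{\mathrm K(\mathbf Y)}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\rest}{{\upharpoonright}}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Clo}{Clo}
\DeclareMathOperator{\Cg}{Cg}\DeclareMathOperator{\supp}{supp}
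\DeclareMathOperator{\graph}{graph}

\begin{document}
\title{Piggyback dualities: which hypotheses are needed?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Piggyback Duality Theorem of Davey, Haviar and Priestley allows several carrier maps only when the operations of the base alter ego are at most unary, and it allows only finitely many carriers. We remove the arity restriction over every base that has a Stone--Weierstrass property, and prove that it can be removed over no other. Semilattices, abelian groups and ordered sets have the property; a certain three-element semigroup does not. We also prove a converse to piggybacking. Over a finite base with a near-unanimity term, a compact structure whose carriers separate points is dualised by a topological alter ego if and only if finitely many carriers, composed with endomorphisms, separate points. In particular, this characterises the Boolean topological distributive-lattice-based algebras that have such a duality.
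\end{abstract}
\maketitle

\section{Introduction}

This paper determines how far the hypotheses of the Piggyback Duality Theorem of Davey, Haviar and Priestley \cite[Theorem~3.3]{DHP} can be weakened. Our main results are Theorems~\ref{thm:pig}, \ref{thm:base} and~\ref{thm:NU}. The first is a more general piggyback theorem, and the other two are converses.

Piggybacking was invented by Davey and Werner \cite{DW85} and extended to several carriers by Davey and Priestley \cite{DP}. One starts from a duality given by a structure $\N$ and an alter ego $\NT$, and transfers it to a structure $\M$ along a set $\Omega$ of maps $M\to N$, the carriers. In \cite{DHP} the structure $\M$ may be infinite. Besides separation and entailment conditions, the theorem there assumes that $\Omega$ is finite and imposes its Condition~(2): either $\NT$ is purely relational, or the structure of $\NT$ lifts to $M$ and \emph{all its operations are unary or nullary}. This arity clause is waived only for a single carrier. It therefore rules out multi-carrier piggybacking over semilattices and over abelian groups.

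The clause is used to make the images of the carriers cover the dual of the reduct. We do without such a cover. Instead we interpolate on the images one at a time, and use idempotent terms to keep what has already been achieved. The outcome is an exact answer for each of three hypotheses.
\begin{itemize}
\item The arity clause can be deleted, with a longer list of relations to entail, precisely over the bases that have a Stone--Weierstrass property (Theorems~\ref{thm:pig} and~\ref{thm:base}).
\item Condition (2) can be deleted altogether precisely when $\N$ is finite and has a near-unanimity (NU) term (Corollary~\ref{cor:two}).
\item Over those NU bases, a finite set of carriers is necessary as well as sufficient for a duality with a topological alter ego (Theorem~\ref{thm:NU}).
\end{itemize}
The last result gives a reason for the shortage of infinite examples noted in \cite{DHP}: the endomorphisms of $\M$ have to act expansively, as the shift does in the duality for Ockham algebras.

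Several special cases were known. For finite $\M$ we recover the NU Duality Theorem \cite{DW83} and the dualisability of semilattice-based algebras with compatible operations \cite{DJPT} and of modules \cite{G,KS}. The infinite examples in \cite{DJPT} use one carrier. Module dualities with a compact cogenerator have also been studied under quasi-injectivity hypotheses \cite{MO}. Among later papers, Cabrer and Priestley \cite{CP} piggyback finitely generated classes over unbounded distributive lattices. Abbadini and P\v renosil \cite{AP} prove an NU duality theorem for an infinite \emph{discrete} generator, but for the finitely valued algebras rather than the whole prevariety.

Section~\ref{sec:scene} gives the definitions and Section~\ref{sec:thms} states the theorems. Sections~\ref{sec:DL} and~\ref{sec:SL} contain applications and counterexamples, and can be read before the proofs in Section~\ref{sec:proofs}.

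Two limits should be stated. We do not treat co-dualities or strong dualities. Also, \cite{DHP} admits alter egos with non-closed relations or discontinuous operations. Our first two answers hold in that generality, but the third becomes false (Example~\ref{ex:wild}), and we do not characterise dualisability by such alter egos.

\section{Setting the scene}\label{sec:scene}

Our notation follows \cite{CD,DHP}. A \emph{compact structure} $\M$ is a non-trivial structure with finitary total operations and non-empty relations, together with a compact Hausdorff topology in which the operations are continuous and the relations closed. The topology is part of the data. Homomorphisms, and in particular members of $\End(\M)$, need not be continuous. Subuniverses are non-empty.

An \emph{alter ego} $\MT$ is a structure on the same space whose relations are subuniverses of powers of $\M$ and whose operations, total or partial, are homomorphisms. We call it \emph{topological} if its relations and the graphs of its operations are closed. This is automatic for finite $M$, and it holds for the Ockham and semilattice examples in \cite{DHP}.

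For $\A\in\CA:=\mathbb{ISP}(\M)$, let $\DA=\CA(\A,\M)$, a closed substructure of $\MT^A$. The alter ego \emph{dualises} $\M$ if, for all $\A\in\CA$, every morphism $\alpha\colon\DA\to\MT$ is an evaluation $x\mapsto x(a)$. This is trivial when $\DA$ is empty, so we ignore that case. The alter ego \emph{entails} a relation if all these morphisms preserve it. The total unary term functions of $\MT$ form a subset $\Clo_1(\MT)$ of $\End(\M)$.

Let $S$ be a set of functions on $Y$ and let $1\le b\le\infty$. A function $c$ is \emph{$b$-locally in $S$} if it agrees with some member of $S$ on each finite subset of $Y$ of size at most $b$. For $b=\infty$ we just say \emph{locally}. A continuous local evaluation on $\DA$ is a morphism for every alter ego. Conversely, if $\MT$ has all subuniverses of finite powers of $\M$ as relations, then every morphism is a local evaluation. So $\M$ is dualisable if and only if all continuous local evaluations are evaluations.

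A \emph{base} is a compact structure $\N$ with an alter ego $\NT=\langle N;G^\nu,R^\nu,\mathcal T\rangle$ that has no partial operations. Put $\CB=\mathbb{ISP}(\N)$ and $\CY=\mathbb{IS}_{\mathrm c}\mathbb P^+(\NT)$, with hom-functors $\mathrm H$ and $\mathrm K$. We call the base \emph{strong} if it satisfies the Basic Assumptions of \cite{DHP}: $\NT$ fully dualises $\N$, $\N$ is injective in $\CB$, and $\NT$ is injective in $\CY$.

A term $t$ is \emph{idempotent} if $t(n,\dots,n)=n$ for all $n\in N$. The base has the \emph{Stone--Weierstrass property} $\SW_b$ if the following holds for all $\Y\in\CY$:
\begin{quote}
if $S\subseteq\KY$ is closed under the idempotent terms of $\N$, and $c\in\KY$ is $b$-locally in $S$, then $c\in S$.
\end{quote}
We write $\SW$ for the weakest of these properties, $\SW_\infty$.

A \emph{reduct} $\M^\flat$ is obtained by interpreting each operation symbol of $\N$ by a term function of $\M$. It induces a reduct $\A^\flat$ of each $\A\in\CA$. A \emph{carrier} is a continuous map $\omega\colon M\to N$ that preserves these operations. It is \emph{liftable} if for each $g\in G^\nu$, of arity $n\ge0$, there is a homomorphism $h\colon\M^n\to\M$ with
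\[
\omega(h(a_1,\dots,a_n))=g(\omega(a_1),\dots,\omega(a_n)).
\]
Either alternative in Condition (2) of \cite{DHP} makes the carriers liftable.

For a set $\Omega$ of carriers and $r\subseteq N^n$, let $\max_\M\Omega^{-1}(r)$ consist of the subuniverses of $\M^n$ that are maximal in $(\omega_1,\dots,\omega_n)^{-1}(r)$ for some $\omega_i\in\Omega$. If $r$ is closed then so are these relations, because the closure of a subuniverse is a subuniverse.

An \emph{entourage} is a neighbourhood of the diagonal $\Delta_M$. Borrowing a term from topological dynamics, we call $\M$ \emph{expansive} if there is an entourage $U$ such that, whenever $a\ne b$, some $e\in\End(\M)$ has $(e(a),e(b))\notin U$. Suppose that $N$ is finite and $\Omega$ separates points. Then the joint kernels of finite subsets of $\Omega$ form a base of entourages. Hence $\M$ is expansive if and only if $\Omega_0\circ\End(\M)$ separates points for some finite $\Omega_0\subseteq\Omega$.

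Since $\DA$ separates the points of $A$ and is closed under composition with endomorphisms, we have
\begin{equation}\label{eq:sep}
\Omega_0\circ\End(\M)\text{ separates }M\ \Longrightarrow\ \Omega_0\circ\DA\text{ separates }A.
\end{equation}
Likewise, if $\M$ is expansive, a uniformly convergent net of evaluations on $\DA$ is eventually constant.

\section{The piggyback theorem and its converses}\label{sec:thms}

\begin{assume}
The pair $\N,\NT$ is a base, not necessarily strong. The compact structure $\M$ has a reduct $\M^\flat$ and an alter ego $\MT$, and $\Omega$ is a set of carriers.
\end{assume}

\begin{theorem}[Piggyback Duality Theorem for arbitrary arities]\label{thm:pig}
Assume that the base has $\SW_b$. Then $\MT$ dualises $\M$ if the following hold.
\begin{enumerate}[\upshape(1)]
\item[\upshape(0)] $\Omega_0\circ\End(\M)$ separates the points of $M$, for some finite $\Omega_0\subseteq\Omega$.
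\item $\Omega\circ\Clo_1(\MT)$ separates the points of $M$.
\item Every member of $\Omega$ is liftable.
\item $\MT$ entails each relation in $\max_\M\Omega^{-1}(r)$ whenever
\begin{enumerate}[\upshape(i)]
\item $r\in R^\nu\cup\graph(G^\nu)\cup\{\Delta_N\}$, or
\item $r$ is a subuniverse of $\N^n$ with $n\le kb$, where $k=\min\{|\Omega|,|\Omega_0|+1\}$.
\end{enumerate}
\end{enumerate}
If all operations in $G^\nu$ are unary or nullary, then $n\le b$ suffices in {\upshape(3)(ii)}.
\end{theorem}

The lifts in (2) and the endomorphisms in (0) need not belong to $\MT$.

For the converse we attach one test structure to the base. Let $\N^{(2)}$ be $\N^2$ expanded by all non-empty closed finitary relations on $N^2$ that are closed under the coordinatewise action of $G^\nu$. Its two projections are liftable carriers and separate points.

\begin{theorem}[Base Theorem]\label{thm:base}
For any base, the following are equivalent.
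\begin{enumerate}[\upshape(a)]
\item The base has $\SW$.
\item Every compact structure $\M$ with a finite set $\Omega$ of liftable carriers such that $\Omega\circ\End(\M)$ separates points is dualisable.
\item $\N^{(2)}$ is dualisable.
\end{enumerate}
\end{theorem}

Suppose that the base is strong. Give $\N^{(2)}$ the alter ego consisting of $\NT^2$ and all subuniverses of finite powers. Then every hypothesis of \cite[Theorem~3.3]{DHP} holds, except possibly the arity clause. So without $\SW$, no enlargement of the list of entailed relations can make up for that clause.

\begin{theorem}[Stone--Weierstrass bases]\label{thm:SW}
A base has $\SW_b$ in each of the following cases.
\begin{enumerate}[\upshape(i)]
\item $\N$ is finite and has a $(b+1)$-ary NU term.
\item $\N$ and $\NT$ are the two-element meet-semilattice with $1$, and $b=2$.
\item The base is strong, $2\le b\le\infty$, the relations in $R^\nu$ have arity at most $b$, and one of the following holds:
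\begin{enumerate}[\upshape(a)]
\item every operation of $\N$ is idempotent;
\item $\N$ has a group reduct whose identity forms a subuniverse of $\N$;
\item every operation in $G^\nu$ is unary or nullary.
\end{enumerate}
\end{enumerate}
\end{theorem}

Case (iii)(a) includes Banaschewski duality for ordered sets, and (iii)(b) includes Pontryagin duality. By (iii)(c), Theorem~\ref{thm:pig} dualises every structure covered by the multi-carrier theorem of \cite{DHP}, although the list of relations given there is shorter. When $|\Omega|=1$, our proof uses $\SW$ only for subuniverses $S$. That much holds over every strong base (Lemma~\ref{lem:sub}), so the single-carrier case is covered too.

\begin{corollary}\label{cor:two}
For a compact structure $\N$, the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item Every compact structure $\M$ with a finite set $\Omega$ of carriers such that $\Omega\circ\End(\M)$ separates points is dualisable.
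\item $\N$ is finite and has an NU term.
\end{enumerate}
\end{corollary}

We turn to the necessity of Condition (0). A \emph{unit} for $\M$ is a two-sided identity element $1$ of some binary term function, such that the constant map onto $1$ is an endomorphism.

\begin{theorem}[Expansiveness Theorem]\label{thm:exp}
Let $\M$ be a compact structure that is dualised by a topological alter ego. Then $\M$ is expansive in each of the following cases.
\begin{enumerate}[\upshape(i)]
\item The carriers into some finite algebra $\N$ with an NU term separate the points of $M$.
\item $M$ is metrisable and $\M$ has an NU term.
\item $M$ is metrisable and $\M$ has a unit.
\end{enumerate}
\end{theorem}

Case (i) has no countability hypothesis. In case (iii), metrisability cannot be omitted (Example~\ref{ex:module}).

\begin{theorem}[NU Duality Theorem for compact structures]\label{thm:NU}
Let $\N$ be a finite algebra with a $(b+1)$-ary NU term, where $b\ge2$, and assume that the carriers into $\N$ separate the points of $M$. The following are equivalent.
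\begin{enumerate}[\upshape(a)]
\item $\M$ is dualised by a topological alter ego.
\item $\M$ is dualised by the closed subuniverses of $\M^b$.
\item $\Omega_0\circ\End(\M)$ separates points, for some finite set $\Omega_0$ of carriers.
\end{enumerate}
\end{theorem}

\section{Applications to lattice-based algebras}\label{sec:DL}

By Numakura's theorem \cite{Num}, the continuous homomorphisms into the two-element lattice separate the points of any Boolean topological distributive lattice. Theorem~\ref{thm:NU} therefore gives a converse to \cite[Theorem~4.1]{DHP}.

\begin{corollary}\label{cor:DL}
Let $\M$ be a compact structure with a Boolean topology and a bounded distributive lattice reduct. Then $\M$ is dualised by a topological alter ego if and only if there is a finite set $\Omega_0$ of continuous lattice homomorphisms into $\{0,1\}$ such that $\Omega_0\circ\End(\M)$ separates points.
\end{corollary}

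For instance, take the Heyting chain $0<1<\dots<\infty$ with its order topology. An endomorphism $e$ has $e(n)<e(n+1)$ unless $e(n)=\infty$, because $(n+1)\to n=n$. Hence $e(n)\ge n$, and the pairs $(n,\infty)$ show that the chain is not expansive. No topological alter ego dualises it.

The criterion extends to connected lattices, which have no non-constant carriers into $\{0,1\}$.

\begin{theorem}
Let $\M$ be a metrisable compact structure with a lattice reduct whose points are separated by continuous lattice homomorphisms into $[0,1]$. Then $\M$ is dualised by a topological alter ego if and only if it is expansive. In that case the closed subuniverses of $\M^2$ suffice.
\end{theorem}

\begin{proof}
Necessity is Theorem~\ref{thm:exp}(ii). For sufficiency, let $\alpha\colon\DA\to M$ be continuous and preserve the closed subuniverses of $\M^2$. Let $F$ be a finite set of continuous lattice homomorphisms into $[0,1]$. The functions $(x,\lambda)\mapsto\lambda(x(a))$, for $a\in A$, form a sublattice of $C(\DA\times F,\mathbb R)$.

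Since $\alpha$ preserves the closure of $\{(x(a),y(a)):a\in A\}$, this sublattice approximates $(x,\lambda)\mapsto\lambda(\alpha(x))$ at every pair of points. For a lattice of continuous functions on a compact space, approximation at pairs implies uniform approximation \cite{Stone}. As $F$ is arbitrary, $\alpha$ is a uniform limit of evaluations. By expansiveness it is an evaluation.
\end{proof}

Thus the lattice $[-\infty,\infty]$ with the operation $x\mapsto x+1$ is dualisable, since the endomorphisms $x\mapsto\lfloor x-t\rfloor$ witness expansiveness. If we add $x\mapsto-x$, every endomorphism fixes the integers, and no topological alter ego dualises the result.

\begin{example}\label{ex:wild}
The word `topological' cannot be removed from Corollary~\ref{cor:DL}. Let $\M$ be the Boolean algebra $2^{\mathbb N\cup\{\infty\}}$, with the product topology and with a constant $c_n=\{n\}$ for each $n\in\mathbb N$. Every endomorphism fixes $0$ and all $c_n$, and $c_n\to0$. So $\M$ is not expansive. Nevertheless it is dualisable.

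Let $\A\in\CA$ be non-trivial, with Stone space $Z$. The constants give disjoint non-empty clopen sets $Z_n$. Let $Z_\infty$ be the complement of their union. Then $\DA=\prod_{n\le\infty}Z_n$. A continuous local evaluation has the form $\alpha(x)(n)=d(x_n)$, where $d\colon Z\to2$ is continuous on each $Z_n$ with $n\le\infty$. Choose $a_0\in A$ that agrees with $d$ on the closed set $Z_\infty$.

Suppose that $d$ differs from $a_0$ on infinitely many $Z_n$. Choose $x\in\DA$ so that $d(x_n)\ne a_0(x_n)$ for infinitely many $n$, and so that $x_\infty$ is a cluster point of these $x_n$. Take $a\in A$ with $x(a)=\alpha(x)$. The clopen set on which $a$ and $a_0$ differ contains these $x_n$ but not $x_\infty$, a contradiction. So $d$ differs from $a_0$ on only finitely many $Z_n$. Hence $d$ is continuous and $\alpha$ is an evaluation.
\end{example}

\section{Applications to semilattice-based algebras and modules}\label{sec:SL}

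The first result removes the single-carrier restriction from \cite[Theorem~5.1]{DHP} and supplies a converse.

\begin{corollary}
Let $\M$ be a compact structure with a Boolean topology and a semilattice reduct $\langle M;\wedge,1\rangle$, where $\wedge$ and $1$ are homomorphisms of $\M$. If $\Omega_0\circ\End(\M)$ separates points for some set $\Omega_0$ of $k$ carriers into the two-element semilattice, then the closed subuniverses of $\M^{2k+2}$ dualise $\M$. If $M$ is metrisable, such a finite set exists whenever $\M$ is dualised by a topological alter ego.
\end{corollary}

\begin{proof}
The set $\Omega$ of all carriers separates points \cite{HMS}, and each carrier is liftable. Apply Theorems~\ref{thm:pig}, \ref{thm:SW}(ii) and~\ref{thm:exp}(iii). Closed subuniverses $s$ of smaller arity are entailed through the relations $s\times M^j$.
\end{proof}

For example, let $P$ be a finite semilattice with $1$, let $\Gamma$ be a monoid, and let $W$ be a non-trivial closed shift-invariant subsemilattice of $P^\Gamma$ containing $1$. Enrich $W$ by any continuous homomorphisms $W^n\to W$ that preserve $1$ and commute with the shifts. The shifts are then endomorphisms, and the algebra is dualisable.

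Over Pontryagin duality, Theorem~\ref{thm:pig} uses non-closed relations. A direct argument avoids them.

\begin{theorem}\label{thm:module}
Let $\M$ be a compact module over a discrete ring. If $\M$ is expansive, then the closed submodules of its finite powers dualise it. If $M$ is metrisable and $\M$ is dualised by a topological alter ego, then $\M$ is expansive.
\end{theorem}

\begin{proof}
Let $\alpha$ be a continuous map on the compact group $X=\DA$ that preserves the closed submodules. Then $\alpha$ is additive. We claim that, whether or not $\M$ is expansive,
\begin{equation}\label{eq:mod}
\begin{gathered}
\text{for any characters $\omega_1,\dots,\omega_k$ of $M$ there is $a\in A$ with}\\
\omega_j(\alpha(x))=\omega_j(x(a))\quad\text{for all $j$ and $x$.}
\end{gathered}
\end{equation}
Otherwise $(\omega_j\circ\alpha)_j$ lies outside the subgroup of $\widehat X^k$ induced by $A$. Pontryagin duality then gives $x_1,\dots,x_k\in X$ with $\sum\omega_j\circ x_j=0$ and $\sum\omega_j(\alpha(x_j))\ne0$. But $\alpha$ preserves the closure of $\{(x_1(a),\dots,x_k(a)):a\in A\}$, a contradiction.

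Every neighbourhood of $0$ contains the joint kernel of finitely many characters. So \eqref{eq:mod} makes $\alpha$ a uniform limit of evaluations, and the first assertion follows. The second is Theorem~\ref{thm:exp}(iii).
\end{proof}

\begin{example}\label{ex:module}
Let $R$ be the Boolean ring of finite and cofinite subsets of $\aleph_1$, and put $e_i=\{i\}$. Let $P$ be the $R$-module of countable subsets of $\aleph_1$, and let $\M=\operatorname{Hom}(P,\mathbb Z_2)$. Its characters are the elements of $P$. Finitely many of them annihilate some $e_iM$, which is non-zero and invariant under all endomorphisms. So $\M$ is not expansive. We show that the closed submodules of its finite powers still dualise it.

We have $\DA=\operatorname{Hom}(P\otimes_R A,\mathbb Z_2)$, and every $R$-module is flat. Hence, for infinite $p\in P$, we have $p(x(a))=0$ for all $x$ exactly when $a\in\operatorname{Ann}(p)A=\bigoplus_{i\notin p}e_iA$.

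Let $\alpha$ be a morphism. For each infinite countable ordinal $\gamma\in P$, choose $a_\gamma$ as in \eqref{eq:mod} for the character $\gamma$. Applying \eqref{eq:mod} to pairs gives $a_{\gamma'}-a_\gamma\in\bigoplus_{i\ge\gamma}e_iA$ for $\gamma<\gamma'$. Fix one of these elements, $a_*$. Then $\delta_i=e_i(a_\gamma-a_*)$ is independent of $\gamma>i$. Only finitely many $\delta_i$ are non-zero, since countably many indices lie below a single $\gamma$. Thus $a=a_*+\sum\delta_i$ satisfies $a-a_\gamma\in\bigoplus_{i\ge\gamma}e_iA$ for all $\gamma$. Given $p\in P$, apply \eqref{eq:mod} to $p$ and some infinite $\gamma\supseteq p$. This gives $p(\alpha(x))=p(x(a))$ for all $x$, so $\alpha$ is evaluation at $a$.
\end{example}

Finally, a strong base can fail $\SW$, and the failure can be witnessed by a finite algebra.

\begin{example}\label{ex:bad}
Let $\N$ be the semigroup on $\{0,f,1\}$ in which $1\cdot1=1$ and all other products are $0$. Let $\NT$ have all homomorphisms $\N^n\to\N$ as operations and all subuniverses of finite powers as relations.

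\emph{The base is strong.} Each $\B\in\CB$ satisfies $uv=u^2v^2$, and is the union of the semilattice $Q$ of its squares and a set $E$ of non-idempotents. A homomorphism $\B\to\N$ is given by a possibly empty filter $F$ of $Q$ and an arbitrary subset of $\{e\in E:e^2\notin F\}$. The subset goes to $f$, the elements with square in $F$ go to $1$, and the rest go to $0$. Filters extend, so $\N$ is injective in $\CB$.

Let $\alpha$ be a continuous local evaluation on $\mathrm H(\B)$. On the $\{0,1\}$-valued homomorphisms it is evaluation at some $s\in Q$, by the duality for semilattices. The $\{0,f\}$-valued homomorphisms form the space $2^E$. There $\alpha$ depends on finitely many coordinates, so it is either evaluation at some $e\in E$ or constantly $0$.

In the first case, locality at an arbitrary $x$ and at the homomorphism given by $\{e\}$ shows that $\alpha(x)=x(e)$. In the second case, use locality at $x$, at $x^2$, and at the $\{0,f\}$-valued homomorphism given by $x^{-1}(f)$. This shows that $\alpha(x)\ne f$, and then that $\alpha(x)=\alpha(x^2)=x(s)$. So $\NT$ dualises $\N$.

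The rest is a standard argument. Let $\Y$ be a closed substructure of a power of $\NT$, let $\B\le\N^Y$ be generated by the projections, and let $h\in\mathrm H(\B)$. Any finite subalgebra of $\B$ is separated by finitely many points $y_1,\dots,y_n\in Y$. By injectivity, $h$ agrees on it with evaluation at $g(y_1,\dots,y_n)$ for some $g\in G^\nu$. Compactness gives $\Y\cong\mathrm H(\B)$, so $\KY=\B$. Thus the duality is full. Every morphism $\Y\to\NT$ is a term function of the projections and so extends to the whole power. Hence $\NT$ is injective.

\emph{Piggybacking fails.} Let $\M$ be $\N^2$ with the extra operations $(u,v)\mapsto(u,u)$ and $(u,v)\mapsto(v,v)$. Take the two projections as carriers, and let $\MT$ consist of $\NT^2$ and all subuniverses of finite powers of $\M$. Every hypothesis of \cite[Theorem~3.3]{DHP} holds except the arity clause.

Let $\mathbf C\in\CB$ have elements $c,e,s_1,s_2,\dots$, where $s_n^2=s_n$ and all other products equal $c$. The set $A=C^2\setminus\{(c,e)\}$ forms an algebra in $\CA$. The extra operations force every homomorphism $\A\to\M$ to be $h\times h$ for some $h\in\mathrm H(\mathbf C)$. Each $h$ satisfies $h(s_n)=h(c)$ for all but at most one $n$. So $h\times h\mapsto(h(c),h(e))$ is a continuous local evaluation. It is not an evaluation, since $(c,e)\notin A$. The nine-element algebra $\M$ is therefore not dualisable.
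\end{example}

\section{Proofs of the theorems}\label{sec:proofs}

Theorem~\ref{thm:pig} rests on the Interpolation Lemma, which takes the place of joint surjectivity. We then prove the results about bases. For Theorem~\ref{thm:exp} we construct a uniformly Cauchy net of evaluations whose limit is not an evaluation. In the metrisable case a sequence suffices. In general, the Dichotomy Lemma provides either a sequence or a nested family, and the Nesting Lemma deals with the latter.

\subsection*{Interpolation}
Fix $\A\in\CA$ and a morphism $\alpha\colon\DA\to\MT$. The first lemma is the usual piggyback argument, as in \cite[Section~6]{DHP}.

\begin{lemma}[Transfer Lemma]\label{lem:transfer}
Assume that $\MT$ entails the relations in $\max_\M\Omega^{-1}(r)$. Let $\omega_i\in\Omega$ and $x_i\in\DA$ for $i\le n$. If $(\omega_i(x_i(a)))_i\in r$ for all $a\in A$, then $(\omega_i(\alpha(x_i)))_i\in r$.
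\end{lemma}

\begin{proof}
The image of $(x_1,\dots,x_n)$ is a subuniverse contained in $(\omega_1,\dots,\omega_n)^{-1}(r)$. By Zorn's Lemma it lies in a maximal one, which $\alpha$ preserves.
\end{proof}

\begin{lemma}[Interpolation Lemma]\label{lem:interp}
Assume the hypotheses of Theorem~\ref{thm:pig}. If $\omega_1,\dots,\omega_m\in\Omega$ and $m\le k$, then there is $a\in A$ with $\omega_j(\alpha(x))=\omega_j(x(a))$ for all $j$ and all $x\in\DA$.
\end{lemma}

\begin{proof}
Put $Y_j=\omega_j\circ\DA\subseteq N^A$ and $Z=\bigcup_jY_j$. Each $Y_j$ is compact. It is closed under $G^\nu$ because $\omega_j$ is liftable. Thus $\Y_j\in\CY$.

By (3)(i) and the Transfer Lemma, the rule $d(\omega_j\circ x)=\omega_j(\alpha(x))$ defines a map $d\colon Z\to N$ that preserves $R^\nu$ and the graphs of the operations in $G^\nu$. The surjection $\DA\to Y_j$ is a quotient map, so $d$ is continuous on $Y_j$. Hence $d\rest Y_j\in\mathrm K(\Y_j)$.

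Write $\hat a(y)=y(a)$. For $y_1,\dots,y_n\in Z$, the set $\{(y_1(a),\dots,y_n(a)):a\in A\}$ is a subuniverse of $\N^n$. So (3)(ii) and the Transfer Lemma show that $d$ is $kb$-locally in $\{\hat a:a\in A\}$.

We prove the following by induction on $j=0,\dots,m$.
\begin{quote}
$(*_j)$ If $W$ consists of finitely many points, at most $b$ chosen from each of $Y_{j+1},\dots,Y_m$, then some $\hat a$ agrees with $d$ on $Y_1\cup\dots\cup Y_j\cup W$.
\end{quote}
We have just proved $(*_0)$. Assume $(*_{j-1})$ and take $W$ as in $(*_j)$. Let $T$ be the set of $a\in A$ such that $\hat a$ agrees with $d$ on $Y_1\cup\dots\cup Y_{j-1}\cup W$. If $t$ is idempotent, $a_1,\dots,a_n\in T$, and $y$ lies in this union, then
\[
y(t(a_1,\dots,a_n))=t(d(y),\dots,d(y))=d(y).
\]
So $S=\{\hat a\rest Y_j:a\in T\}\subseteq\mathrm K(\Y_j)$ is closed under idempotent terms. By $(*_{j-1})$, the map $d\rest Y_j$ is $b$-locally in $S$. By $\SW_b$ it belongs to $S$, which proves $(*_j)$. The lemma is $(*_m)$.

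If the operations in $G^\nu$ are at most unary, then $Z$ itself belongs to $\CY$ and $d$ is a morphism on it. One application of $\SW_b$ to $Z$ then suffices, and this needs (3)(ii) only for $n\le b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pig}]
Apply Lemma~\ref{lem:interp} to $\Omega_0$ to obtain $a$. For $\omega\in\Omega$, apply it to $\Omega_0\cup\{\omega\}$ to obtain $a'$. By \eqref{eq:sep}, $a'=a$. Hence $\omega(\alpha(x))=\omega(x(a))$ for all $\omega\in\Omega$ and all $x$. For $u\in\Clo_1(\MT)$ it follows that
\[
\omega(u(\alpha(x)))=\omega(\alpha(u\circ x))=\omega(u(x(a))).
\]
By (1), $\alpha(x)=x(a)$.
\end{proof}

\subsection*{Bases}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
For (a)$\Rightarrow$(b), apply Theorem~\ref{thm:pig} to the alter ego with all endomorphisms and all subuniverses of finite powers. The implication (b)$\Rightarrow$(c) is immediate.

Assume (c). Let $\Y\in\CY$, which we may take to be non-empty. Let $S\subseteq\KY$ be closed under idempotent terms and let $c\in\KY$ be locally in $S$. Put $J=Y\times N$. For $s\in\KY$, define $s'\colon J\to N^2$ by $s'(y,n)=(s(y),n)$. Let $\A\le(\N^{(2)})^J$ be generated by $\{s':s\in S\}$. Its elements are continuous and preserve the coordinatewise action of $G^\nu$.

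For $a_1,\dots,a_n\in A$, the set $\{(a_1(j),\dots,a_n(j)):j\in J\}$ is therefore one of the relations of $\N^{(2)}$. Every $x\in\DA$ preserves it, so $x$ agrees with a projection on each finite set. By compactness of $J$, the map $x$ is a projection. Thus the natural map $J\to\DA$ is a continuous surjection, and hence a quotient map.

The map $c'$ is continuous and locally in $A$, so it induces a continuous local evaluation on $\DA$. By (c), $c'=t(s_1',\dots,s_n')$ for some term $t$ and some $s_i\in S$. The second coordinate says that $t$ is idempotent. The first then says that $c=t(s_1,\dots,s_n)\in S$.
\end{proof}

\begin{lemma}[Subuniverse Lemma]\label{lem:sub}
Let the base be strong, and let $2\le b\le\infty$ bound the arities in $R^\nu$. If $S$ is a subuniverse of $\KY$ and $c\in\KY$ is $b$-locally in $S$, then $c\in S$.
\end{lemma}

\begin{proof}
The natural morphism $\rho\colon\Y\to\mathrm H(\mathbf S)$ is surjective, because $\N$ is injective and the duality is full. By $2$-locality, $c=d\circ\rho$ for some map $d$. Since $\rho$ is a surjective morphism of compact Hausdorff structures, $d$ is continuous and preserves $G^\nu$. By $b$-locality it preserves $R^\nu$. So $d$ is evaluation at some $s\in S$, and $c=s$.
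\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SW}]
Let $S\subseteq\KY$ be closed under idempotent terms, and let $c\in\KY$ be $b$-locally in $S$.

(i) This is the argument of Baker and Pixley \cite{BP}. The sets $E_s=\{y:s(y)=c(y)\}$ are clopen, and finitely many of the sets $E_s^b$ cover $Y^b$. The corresponding $E_s$ generate a finite partition of $Y$, any $b$ blocks of which lie in one $E_s$. Suppose that this holds for any $m$ blocks, where $m\ge b$. Given blocks $P_0,\dots,P_m$, choose $s_i\in S$ for $0\le i\le b$ so that $s_i$ agrees with $c$ on all of them except perhaps $P_i$. The NU term applied to $s_0,\dots,s_b$ agrees with $c$ on all of them. By induction, $c\in S$.

(ii) Every filter of $\KY$ has the form $\{s:s(y)=1\}$ for some $y\in Y$ \cite{HMS}. Locality at the filter ${\uparrow}c$ shows that $S\cap{\uparrow}c$ is non-empty. It is closed under meets, so if $c\notin S$ it generates a filter $F$ that omits $c$. No member of $S$ then agrees with $c$ at both ${\uparrow}c$ and $F$, a contradiction.

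(iii) In case (a), $S$ is a subuniverse and Lemma~\ref{lem:sub} applies.

In case (b), fix $s_0\in S$. For each operation $g$ of $\N$, the term
\[
g(v_1v_0^{-1},\dots,v_nv_0^{-1})\,v_0
\]
is idempotent. So $Ss_0^{-1}$ is a subuniverse, and we apply Lemma~\ref{lem:sub} to $cs_0^{-1}$.

In case (c), extend each $s\in\KY$ to a map $s'$ on the disjoint union $Y\sqcup N$ by the identity on $N$. Let $\B\le\N^{Y\sqcup N}$ be generated by $\{s':s\in S\}$. The images of $\Y$ and $\NT$ in $\mathrm H(\B)$ are closed substructures. So is their union $Z$, since the operations are at most unary. By $b$-locality, $c'$ induces a map on $Z$ that preserves $R^\nu$. This map is continuous and preserves $G^\nu$ on each of the two images, so it is a morphism. It extends to $\mathrm H(\B)$ by injectivity of $\NT$, and so is an evaluation. Hence $c'=t(s_1',\dots,s_n')$ for some $s_i\in S$. As before, $t$ is idempotent and $c\in S$.
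\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Let $\NT$ be the bare space $N$, so that all carriers are liftable. By Theorem~\ref{thm:base}, (a) is equivalent to $\SW$ for this base. Theorem~\ref{thm:SW}(i) gives (b)$\Rightarrow$(a).

Assume $\SW$. The space $\beta\mathbb N$ belongs to $\CY$. Every continuous map $\beta\mathbb N\to N$ is locally in the set of continuous maps with finite range, and so has finite range. Hence $N$ is finite.

Now we use a ghost element of the kind found in \cite{DHM}. Let $Y$ be the closed set of sequences $(y_0,y_1,\dots)$ in $N$ with $y_i\ne y_0$ for at most one $i$. Let $S$ consist of the idempotent term functions of the coordinates $y_1,y_2,\dots$. The coordinate $y_0$ is locally in $S$, so $y_0=t(y_1,\dots,y_n)$ on $Y$ for some term $t$. Adding dummy variables if necessary, $t$ is an NU term.
\end{proof}

\subsection*{Expansiveness}
From now on $\M$ is \emph{not} expansive. A \emph{formula} will mean a primitive positive formula in the language of $\M$ with two free variables. A formula $\varphi$ is \emph{non-trivial} if $\varphi^\M\nsubseteq\Delta_M$.

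\begin{lemma}[Small Formula Lemma]\label{lem:small}
Every entourage contains $\varphi^\M$ for some non-trivial formula $\varphi$.
\end{lemma}

\begin{proof}
Let $U$ be an open entourage. Choose $a\ne b$ with $(e(a),e(b))\in U$ for all $e\in\End(\M)$. The maps $e\in M^M$ with $(e(a),e(b))\notin U$ form a compact set. Each atomic statement in the diagram of $\M$ is preserved by a closed set of maps, and no map in the compact set preserves them all. So finitely many statements already exclude every such map. Take their conjunction and quantify existentially over all elements other than $a$ and $b$.
\end{proof}

Let $\CF$ be a proper filter on a set $I$ with $\bigcap\CF=\varnothing$, and let $a_i\ne b_i$ in $M$ for $i\in I$. Define $\A\le\M^{I\times\{0,1\}}$ by
\[
A=\bigl\{f:\{i:f(i,0)=f(i,1)\}\in\CF\bigr\}.
\]
For $J\in\CF$, define $g_J\in A$ by
\[
g_J(i,0)=a_i,\qquad g_J(i,1)=\begin{cases}a_i&\text{if }i\in J,\\ b_i&\text{if }i\notin J.\end{cases}
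\]

\begin{lemma}[Cauchy Lemma]\label{lem:cauchy}
Suppose that for every entourage $U$ there is $J\in\CF$ such that $(x(g_J),x(g_L))\in U$ for all $x\in\DA$ and all $L\in\CF$ with $L\subseteq J$. Then no topological alter ego dualises $\M$.
\end{lemma}

\begin{proof}
The evaluations at the $g_J$ converge uniformly to a continuous map $\alpha$. This map preserves every closed subuniverse of a finite power of $\M$, so it is a morphism for every topological alter ego. Suppose that it is evaluation at $f\in A$. Taking $x$ to be a projection gives $f(i,0)=a_i$ and $f(i,1)=b_i$ for all $i$. This contradicts $f\in A$.
\end{proof}

\begin{lemma}[Chain Lemma]\label{lem:chain}
Let $t$ be an $n$-ary NU term of $\M$, let $L\subsetneq J$ belong to $\CF$, and suppose that $(a_i,b_i)\in\psi^\M$ for all $i\in J\setminus L$, where $\psi$ is a formula. For each $x\in\DA$, the elements $x(g_J)$ and $x(g_L)$ are joined by a chain of $n$ steps of the form $(p(a),p(b))$. Here $(a,b)\in\psi^\M$, and $p$ is obtained from $t$ by fixing all but one argument.
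\end{lemma}

\begin{proof}
Fix $i_0\in J\setminus L$. Define $(\bar a(i,\epsilon),\bar b(i,\epsilon))$ to be $(a_i,b_i)$ if $i\in J\setminus L$, and $(a_{i_0},b_{i_0})$ otherwise. These elements lie in the diagonal copy of $\M^I$ inside $\A$, so $\psi(\bar a,\bar b)$ holds in $\A$. Put
\[
p_j(v)=t(g_J,\dots,g_J,v,g_L,\dots,g_L),
\]
with $v$ in position $j$. Checking coordinates gives $p_n(\bar a)=g_J$, $p_j(\bar b)=p_{j-1}(\bar a)$ and $p_1(\bar b)=g_L$. Now apply $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}(ii) and (iii)]
Fix a metric. Let $t$ be the NU term in case (ii), and the binary term with unit $1$ in case (iii). Choose $\delta_m>0$ so that moving one argument of $t$ by less than $\delta_m$ moves its value by less than $2^{-m}$. By Lemma~\ref{lem:small}, there is a formula $\varphi_m$ that holds only at pairs less than $\delta_m$ apart and holds at some pair $a_m\ne b_m$. Let $\CF$ be the cofinite filter on $I=\mathbb N$.

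Let $m\in J\in\CF$ and $L=J\setminus\{m\}$. In case (ii), the Chain Lemma puts $x(g_J)$ and $x(g_L)$ within $n2^{-m}$ of each other.

In case (iii), let $\iota\colon\M\to\A$ be the homomorphism that places its argument at $(m,1)$ and $1$ elsewhere. Let $w$ be $g_J$ with its value at $(m,1)$ replaced by $1$. Then $g_J=t(w,\iota(a_m))$ and $g_L=t(w,\iota(b_m))$. The endomorphism $x\circ\iota$ preserves $\varphi_m$, so $x(g_J)$ and $x(g_L)$ are within $2^{-m}$ of each other.

In both cases the bounds are summable, so the Cauchy Lemma applies.
\end{proof}

It remains to treat case (i). Here $\M^\flat$ is a closed subalgebra of a power of $\N$. The variety generated by $\N$ is locally finite and congruence distributive. By J\'onsson's Lemma, its subdirectly irreducible members have at most $|N|$ elements.

Let $\Pi$ be the set of open congruences $\sigma$ of $\M^\flat$ with $\M^\flat/\sigma$ subdirectly irreducible. Each $\sigma\in\Pi$ is meet-prime, and the finite intersections of members of $\Pi$ form a base of entourages. Below, $\Cg$ without a superscript refers to $\M^\flat$. Define
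\[
\supp\varphi=\{\sigma\in\Pi:\varphi^\M\nsubseteq\sigma\}.
\]
This set is non-empty exactly when $\varphi$ is non-trivial. The next lemma adapts the familiar argument for finite uniform dimension of modules.

\begin{lemma}[Dichotomy Lemma]\label{lem:dich}
The non-empty supports include either an infinite pairwise disjoint family or a downward directed family with empty intersection.
\end{lemma}

\begin{proof}
In this proof all supports are non-empty. We first show that they form a base for a topology on their union. Let $\sigma\in\supp\varphi\cap\supp\psi$, as witnessed by $(a,b)\in\varphi^\M$ and $(c,d)\in\psi^\M$. Since $\sigma$ is meet-prime, some pair $(u,v)\in\Cg(a,b)\cap\Cg(c,d)$ lies outside $\sigma$. Write down Mal'cev chains for these two memberships, adjoin $\varphi(a,b)$ and $\psi(c,d)$, and quantify over everything except $u$ and $v$. This gives a formula $\chi$ with $\sigma\in\supp\chi\subseteq\supp\varphi\cap\supp\psi$.

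Suppose that there is no infinite disjoint family. Call a support \emph{uniform} if any two supports inside it meet. Every support contains a uniform one, since otherwise repeated splitting would give an infinite disjoint family. A maximal disjoint family of uniform supports is finite, say $S_1,\dots,S_n$, and every support meets some $S_j$.

The supports inside $S_j$ are downward directed. If for each $j$ they had a common point $\sigma_j$, then every support would contain some $\sigma_j$. This contradicts Lemma~\ref{lem:small} for the entourage $\sigma_1\cap\dots\cap\sigma_n$.
\end{proof}

In the directed case we need witnesses of bounded complexity. The argument with a quotient of largest size is taken from the work of Baker and Wang on definable principal subcongruences \cite{BW}.

\begin{lemma}[Nesting Lemma]\label{lem:nest}
Let $\Phi$ be a set of non-trivial formulas whose supports are downward directed, and suppose that $s=\max\{|M/\sigma|:\sigma\in\supp\varphi\}$ is the same for all $\varphi\in\Phi$. Then there are finite sets $\Psi_\varphi$ of formulas, for $\varphi\in\Phi$, with these properties.
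\begin{enumerate}[\upshape(a)]
\item $\supp\psi\subseteq\supp\varphi$ for all $\psi\in\Psi_\varphi$.
\item For each finite non-empty $z\subseteq\Phi$ there is a pair $a_z\ne b_z$ that satisfies some member of $\Psi_\varphi$ for every $\varphi\in z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbf F$ be the free algebra on $v_1,\dots,v_{|N|+4}$ in the variety generated by $\N$. It is finite. Consider a congruence $\theta$ of $\mathbf F$ with $(v_3,v_4)\in\theta\vee\Cg^{\mathbf F}(v_1,v_2)$. Form the conjunction of $\varphi(v_1,v_2)$ with the finitely many equations in $\theta$, and quantify over all variables except $v_3$ and $v_4$. Let $\Psi_\varphi$ consist of the formulas so obtained. Then (a) holds. Moreover, $(u,v)$ satisfies a member of $\Psi_\varphi$ whenever $(u,v)\in\Cg^{\mathbf D}(a,b)$, where $(a,b)\in\varphi^\M$ and $\mathbf D\le\M^\flat$ is generated by $a,b,u,v$ and at most $|N|$ further elements.

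Given $z$, directedness provides $\sigma\in\bigcap_{\varphi\in z}\supp\varphi$ with $|M/\sigma|=s$. Fix $\varphi\in z$ and $(a,b)\in\varphi^\M\setminus\sigma$. Let $\mathbf C\le\M^\flat$ be generated by $a$, $b$ and a transversal of $\sigma$. The restriction $\sigma\rest C$ is meet-prime in the finite lattice $\operatorname{Con}\mathbf C$. So there is a least congruence of $\mathbf C$ not below it. This congruence is principal, say $\Cg^{\mathbf C}(c,d)$, and it lies below $\Cg^{\mathbf C}(a,b)$.

If $\tau\in\Pi$ omits $(c,d)$, then $C$ meets every $\tau$-class. Indeed, $\tau\rest C\subseteq\sigma\rest C$, so $C$ meets at least $s$ classes. Also $\tau$ omits $(a,b)$, so $\tau\in\supp\varphi$ and there are at most $s$ classes.

Let $(u,v)\in\Cg(c,d)$. Let $\mathbf D$ be generated by $C\cup\{u,v\}$, and put $\delta=\Cg^{\mathbf D}(c,d)$. As $\mathbf D$ is finite and congruence distributive,
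\[
\delta=\bigcap_{\tau\in\Pi}(\delta\vee\tau\rest D).
\]
If $(c,d)\in\tau$, then $(u,v)\in\tau$. If not, then $\mathbf D$ maps onto $\M^\flat/\tau$. In that case $\delta\vee\tau\rest D$ is the preimage of the congruence generated by $(c/\tau,d/\tau)$, and so again contains $(u,v)$. Thus $(u,v)\in\delta\subseteq\Cg^{\mathbf D}(a,b)$.

We have found, for each $\varphi\in z$, a congruence $\Cg(c,d)\nsubseteq\sigma$ each of whose pairs satisfies a member of $\Psi_\varphi$. Since $\sigma$ is meet-prime, the intersection of these congruences contains a pair $(a_z,b_z)\notin\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}(i)]
We verify the hypothesis of the Cauchy Lemma for the entourages $U=\bigcap\Pi_0$, where $\Pi_0\subseteq\Pi$ is finite. Such a $U$ is a congruence of $\M^\flat$, and the NU term of $\N$ is an NU term of $\M^\flat$. So the Chain Lemma gives $(x(g_J),x(g_L))\in U$ for all $x$ whenever the pairs indexed by $J\setminus L$ satisfy one formula whose support misses $\Pi_0$. By transitivity, it suffices that $J\setminus L$ be a finite union of such index sets. We consider the two cases of the Dichotomy Lemma.

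Suppose that $\varphi_1,\varphi_2,\dots$ have disjoint non-empty supports. Choose $a_m\ne b_m$ satisfying $\varphi_m$, and let $\CF$ be the cofinite filter on $\mathbb N$. The set $J=\{m:\supp\varphi_m\cap\Pi_0=\varnothing\}$ is cofinite. For $L\in\CF$, the set $J\setminus L$ is finite, as required.

Suppose instead that the supports of a set $\Phi$ of non-trivial formulas are downward directed with empty intersection. Choose $\varphi_0\in\Phi$ to minimise $\max\{|M/\sigma|:\sigma\in\supp\varphi_0\}$, and keep only the formulas whose supports lie in $\supp\varphi_0$. The supports are still directed with empty intersection, so $\Phi$ is infinite, and the Nesting Lemma now applies.

Let $I$ be the set of finite non-empty subsets of $\Phi$, with the pairs $(a_z,b_z)$ from that lemma. Let $\CF$ be generated by the sets $J_\varphi=\{z:\varphi\in z\}$. It is a proper filter with empty intersection. Given $\Pi_0$, choose $\varphi\in\Phi$ whose support misses $\Pi_0$. Then $J_\varphi$ is a finite union of sets on each of which the pairs satisfy one member of $\Psi_\varphi$. The supports of these formulas miss $\Pi_0$, so $J=J_\varphi$ is as required.
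\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NU}]
The implication (b)$\Rightarrow$(a) is trivial, and (a)$\Rightarrow$(c) follows from Theorem~\ref{thm:exp}(i). For (c)$\Rightarrow$(b), let $\NT$ be the bare space $N$ and let $\Omega$ be the set of all carriers. The base has $\SW_b$ by Theorem~\ref{thm:SW}(i). The last clause of Theorem~\ref{thm:pig} asks only for relations of arity at most $b$. These are closed, so they are entailed by the closed subuniverses of $\M^b$.
\end{proof}

\end{document}
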